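# Anderson attractors at weak pumping: uniqueness, dimension and intensity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A pumped disordered array with dissipative coupling develops a multi-peak pattern of oscillations, the Anderson attractor, known so far from simulations and approximate mode analysis. We derive it rigorously from the nonlinear Ginzburg–Landau lattice at weak pumping, for any fixed strengths of disorder, dissipative coupling and nonlinear loss. In large one- and two-dimensional arrays, almost every initial state converges to a single invariant torus. Its dimension equals the number of peaks and grows as a power of the array size, with an explicit exponent. In the infinite lattice of any dimension, oscillations persist at arbitrarily weak pumping. Their mean intensity vanishes with an essential singularity, whose leading constant we determine.

## Introduction

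The fate of localized waves in nonlinear media is one of the long-standing questions in the physics of disorder. In conservative lattices, special localized quasiperiodic solutions can be constructed [1,2], but they do not describe the evolution of an arbitrary state. With gain and loss one can ask for more, since the dynamics may select a pattern by itself. Random lasers in the localized regime, where modes interact only weakly, are a natural example [3].

Laptyeva, Tikhomirov, Kanakov and Ivanchenko [4] found such patterns in a disordered Ginzburg–Landau chain and named them Anderson attractors. They estimated the onset at a ratio of pumping to dissipative coupling $\bar\alpha^*\approx W^{4/3}/64$, where $W$ is the disorder strength, with a square-root growth of the number of excited modes above it. Their simulations always gave one attractor, but they left multistability and higher dimensions open. Later work treated incommensurate arrays [5]. Rollin, Lages and Shepelyansky [6] observed isolated lasing clusters in two dimensions, again independent of the initial state. Existence of compact global attractors is known for discrete Ginzburg–Landau equations [7], but it does not identify the selected pattern. To our knowledge, neither the stability nor the uniqueness of the Anderson attractor has been proved.

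A separate line of research concerns rare regions. They produce Lifshitz tails in self-adjoint problems [8,9], long-lived states in linear non-Hermitian ones [10–12], and smeared phase transitions [13]. Using this mechanism for an oscillator array requires control of the nonlinear frequency shifts, which are as large as the growth rates themselves.

Here we obtain that control. We find the onset law of the mean intensity in every dimension. We then prove that, in one and two dimensions, a finite array in a window above threshold has one attractor for almost all initial states, and we describe it.

## Results

We study the equation of Refs. [4,6] on a set $\Lambda\subseteq\mathbb Z^d$, with $z=0$ outside $\Lambda$:

$$i\dot z_l=\Delta_lz_l+i(\alpha-\sigma|z_l|^2)z_l+|z_l|^2z_l+(1-i\eta)(Kz)_l,\qquad (Kz)_l=\sum_{l'\sim l}(z_l-z_{l'}).\tag{1}$$

The $\Delta_l$, $l\in\mathbb Z^d$, are independent and uniform in $[-W/2,W/2]$. The parameters $W,\eta,\sigma>0$ are arbitrary and fixed, and $\bar\alpha=\alpha/\eta$. Let $c_d$ be the volume of the ball whose lowest Dirichlet eigenvalue is one. Thus $c_1=\pi$ and $c_2=\pi j_0^2$, where $j_0$ is the first zero of the Bessel function $J_0$.

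**Theorem 1.** *Let $\Lambda=\mathbb Z^d$, $d\ge1$. Take a weak seed $z_l(0)=\bar\alpha^p\zeta_l$, where $p>1/2$ and the $\zeta_l$ are i.i.d., bounded, not almost surely zero, and independent of the disorder. As $\bar\alpha\to0$, both the upper and the lower limit of $\mathbb E|z_0(t)|^2$ for $t\to\infty$ have the form*

$$\exp\Big[-\Big(\frac{c_d}{2}+o(1)\Big)\,\bar\alpha^{-d/2}\ln\frac1{\bar\alpha}\Big].\tag{2}$$

*Expression (2) bounds $\mathbb E\limsup_t|z_0(t)|^2$ from above for every bounded initial state.*

**Theorem 2.** *Let $d\in\{1,2\}$ and let $\Lambda$ be a cube of $N$ sites. Define $R$ by $c_dR^d\ln R=\ln N$, and put $\theta=\bar\alpha R^2$. There are $\beta,\epsilon>0$ such that, with probability tending to one as $N\to\infty$, the array has thresholds $\theta_1\le\theta_2\le\dots$ with the following properties. Suppose that $\theta\in[1/2,1+\beta]$ and $|\theta-\theta_j|\ge N^{-\epsilon}$ for all $j$. Let $M$ be the number of thresholds below $\theta$.*

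*(a) There is an invariant Lipschitz torus $\mathcal T$ of dimension $M$. It attracts a neighborhood of itself exponentially, and it attracts Lebesgue-almost every initial state in $\mathbb C^N$.*

*(b) Every point of $\mathcal T$ lies within $e^{-N^\epsilon/3}$ of a sum $\sum_{j\le M}e^{i\varphi_j}\Phi_j$. The $\Phi_j$ are profiles of single-frequency solutions of (1) on blocks at least $N^{1/8}$ apart, with $\|\Phi_j\|^2\asymp(\theta-\theta_j)R^{d-2}$. Each is proportional to a linear eigenmode of its block, up to a relative error $O(\theta-\theta_j)$.*

*(c) The excluded values of $\theta$ have total length at most $N^{-\epsilon/2}$. Moreover, $\theta_1\to1$ and, uniformly for $\theta_1<\theta\le1+\beta$,*

$$M=N^{\,1-\theta^{-d/2}+o(1)}.\tag{3}$$

Below, $C$ and $c$ are positive constants independent of $R$ and of the small parameters, unless indicated. The symbol $o(1)$ refers to $R\to\infty$ with those parameters fixed. Lattice distances use the maximum norm, and $\|\cdot\|$ is the $\ell^2$ norm.

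**A modified norm.** Equation (1) gives $\frac12\frac{d}{dt}|z_l|^2\le-\sigma|z_l|^4+C\sup|z|^2$. Hence every bounded solution eventually satisfies $\sup|z|\le C_0$, and this bound is preserved. Put $z=\sqrt\eta\,R^{d/2-1}Z$ and measure time in units of $R^2/\eta$. Then

$$\dot Z=(\theta-A)Z-\mathcal N(Z),\qquad A=\frac{R^2}{\eta}\big[(\eta+i)K+i\Delta\big],\qquad \mathcal N(Z)=(\sigma+i)R^d|Z|^2Z.\tag{4}$$

For Theorem 1 we take $R=\bar\alpha^{-1/2}$, so that $\theta=1$.

The disorder drops out of the balance equation for $\|Z\|^2$. To recover its effect we add a small multiple of a current to the norm. This is a lattice version of the commutator method of hypocoercivity [14,15]. Fix a coordinate vector $\mathbf e$, and set $v_l=\Delta_{l+\mathbf e}-\Delta_l$ and $\kappa=1/\ln R$. Define a Hermitian operator $P=1+\kappa J$ and two forms by

$$\mathcal E(f)=\langle f,Pf\rangle=\|f\|^2+\kappa\sum_lv_l\operatorname{Im}(\bar f_lf_{l+\mathbf e}),\qquad q[f]=R^2\big(\|\nabla f\|^2+\kappa^2\|vf\|^2\big).\tag{5}$$

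Here $\|\nabla f\|^2=\langle f,Kf\rangle$. Note that $\mathcal E(f)=(1+o(1))\|f\|^2$. On a subset of the lattice, $A$ and $P$ denote the restrictions to that subset.

**Lemma 1.** *For any function $b$ with $0\le b\le CR^2$,*

$$\operatorname{Re}\langle Pf,Af+(\sigma+i)bf\rangle\ge(1-o(1))\,q[f]+\tfrac\sigma2\langle f,bf\rangle.\tag{6}$$

*Proof.* Direct calculation gives $\|Jf\|\le\|vf\|+C\|\nabla f\|$ and

$$\operatorname{Re}\langle Jf,i\Delta f\rangle=\tfrac12\sum_lv_l^2\operatorname{Re}(\bar f_lf_{l+\mathbf e})\ge\tfrac12\|vf\|^2-C\|vf\|\,\|\nabla f\|.$$

Put $b'=\eta b/R^2$, which is bounded. The vector $(\eta+i)Kf+(\sigma+i)b'f$ has squared norm at most $C(\|\nabla f\|^2+\langle f,b'f\rangle)$. By Young's inequality, $\eta/R^2$ times the left side of (6) is at least

$$(\eta-C\kappa)\|\nabla f\|^2+\tfrac\kappa4\|vf\|^2+(\sigma-C\kappa)\langle f,b'f\rangle.$$

Since $\kappa\to0$, this proves (6). ∎

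We apply (6) with $b=R^d|Z|^2$. The nonlinear frequency shift therefore needs no perturbative treatment.

**Confinement to rare regions.** Call a site *flat* if $|v_l|\le\kappa^{-2}/R$. Then

$$\sum_{l\ \text{not flat}}|f_l|^2\le\kappa^2q[f].\tag{7}$$

Reveal the disorder successively along $\mathbf e$. Any $n$ prescribed sites are flat with probability at most $(2\kappa^{-2}/WR)^n$. For fixed $m$, a union of two cubes of side $mR$ has only $e^{O(R^d)}$ subsets. Hence, for one such cube or a union of two,

$$\mathbb P(\text{it contains at least }s\,c_dR^d\text{ flat sites})\le\exp[-(s-o(1))\,c_dR^d\ln R].\tag{8}$$

We use the localization identity, valid when $\sum_k\chi_k^2=1$:

$$\sum_kq[\chi_kf]=q[f]+R^2\sum_{\text{edges }ll'}\sum_k(\chi_k(l)-\chi_k(l'))^2\operatorname{Re}(\bar f_lf_{l'}).\tag{9}$$

We also use the Faber–Krahn inequality: a function in $H^1(\mathbb R^d)$ supported on a set of volume $V$ has Rayleigh quotient at least $(c_d/V)^{2/d}$. The next argument is the usual one in the theory of Lifshitz tails [9].

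**Lemma 2.** *Given $\delta>0$, take $m$ and then $R$ large. If $f\ne0$ has finite support and $q[f]\le E\|f\|^2$, with $1/2\le E\le2$, then some cube of side $mR$ contains at least $(E^{-d/2}-\delta)c_dR^d$ flat sites of $\operatorname{supp}f$.*

*Proof.* By (9) we may assume that $f$ is supported in one such cube, at the cost of replacing $E$ by $E+C/m^2$. We may also take $f\ge0$ and $\|f\|=1$.

Let $\hat f$ interpolate $R^{d/2}f(R\,\cdot)$ affinely on the standard simplices of the rescaled lattice. Then $\int|\nabla\hat f|^2=R^2\|\nabla f\|^2$, and $\hat f$ is within $O(1/R)$ in $L^2$ of the piecewise constant interpolant.

Suppose $\operatorname{supp}f$ has $n$ flat sites. By (7), the norm of $\hat f$ outside their cells is $O(\kappa)$. Thus $(\hat f-\sqrt\kappa)_+$ has norm $1-o(1)$ and support of volume at most $n/R^d+O(\kappa)$. The Faber–Krahn inequality gives the claim. ∎

For any real cutoff $\chi$, the function $f=\chi Z$ obeys

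$$\dot f=(\theta-A)f-(\sigma+i)R^d|Z|^2f+g,\qquad g=[A,\chi]Z.\tag{10}$$

**Lemma 3.** *Suppose $q[f]\ge(\theta+\delta)\|f\|^2$ for all $f$ supported in $\Lambda$ within distance $L\ge R^3$ of $l_0$. For large $R$, every bounded solution satisfies $\limsup_t|Z_{l_0}|\le C\delta^{-1}L^{d/2}e^{-L/R^3}$.*

*Proof.* Take the Agmon-type weight $\chi_l=(e^{-|l-l_0|/R^3}-e^{-L/R^3})_+$. Since eventually $|Z|\le CR$,

$$\|g\|\le CR^{-1}\|f\|+CL^{d/2}e^{-L/R^3}.$$

Equations (6) and (10) give $\frac12\dot{\mathcal E}\le-\frac\delta2\mathcal E+C\mathcal E^{1/2}L^{d/2}e^{-L/R^3}$, and the claim follows. ∎

This proves the upper bound in Theorem 1. Take $\theta=1$ and $L=R^{d+4}$. By Lemma 2 and (8), the hypothesis of Lemma 3 at the origin fails with probability at most $\exp[-(1-C\delta-o(1))c_dR^d\ln R]$. If it fails, we use $\limsup|z_0|\le C_0$. If it holds, $\limsup|z_0|\le R^Ce^{-R^{d+1}}$. Now let $\delta\to0$.

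**Persistent oscillations.** For the lower bound we construct a region, called an *island*, that keeps oscillating whatever happens around it. Keep $\theta=1$ and fix a small $\gamma>0$. Let $\Omega$ be the ball with lowest Dirichlet eigenvalue $1-\gamma$, and let $B=R\Omega\cap\mathbb Z^d$. Let $D$ be a cube of side $O(R)$ containing the $2R$-neighborhood of $B$. We impose two conditions.

- Along each line of $B$ parallel to $\mathbf e$, all partial sums of $\Delta_l$ have modulus at most $\kappa/R$.
- On $D\setminus B$, the value $\Delta_l$ lies in $[W/8,W/4]$ or $[3W/8,W/2]$, according to the parity of $l\cdot\mathbf e$.

The probability of this event is

$$(2\kappa/WR)^{|B|}\,8^{-|D\setminus B|}\ge\exp[-(1+C\gamma)c_dR^d\ln R].\tag{11}$$

**Lemma 4.** *Let $D\subset\Lambda$ be an island and $\zeta_*\ne0$. Suppose $\sup|z(0)|\le C_0$ and $|\bar\alpha^{-p}z_l(0)-\zeta_*|\le|\zeta_*|/2$ on $D$, with $p>1/2$. If $\gamma$ is small and then $R$ is large, $\sum_{l\in D}|z_l(t)|^2\ge R^{-C}$ for all $t\ge0$, with $C$ depending on $p$.*

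*Proof.* Let $B^+$ be the $3$-neighborhood of $B$. Take $\chi$ proportional to $(e^{-\operatorname{dist}(l,B^+)/\sqrt R}-e^{-\sqrt R})_+$ and equal to one on $B^+$. Put $f=\chi Z$. On $\operatorname{supp}\chi\setminus B$ we have $|v_l|\ge W/9$, so

$$\|f1_{B^c}\|^2\le C(\kappa R)^{-2}q[f].$$

The forcing in (10) is supported away from $B$, and therefore

$$|\langle Pf,g\rangle|\le CR^{3/2}\|f1_{B^c}\|^2+e^{-\sqrt R/2}\le o(1)\,q[f]+e^{-\sqrt R/2}.$$

Let $u$ be the ground state of $\Omega$, sampled at the points $l/R$ and normalized in $\ell^2$. Write $f=au+w$ with $w\perp u$. We claim that

$$q[f]\ge(1-\gamma)|a|^2+(1+c_0)\|w\|^2-o(1)\|f\|^2,\tag{12}$$

$$\langle u,Af\rangle=(1+i/\eta)(1-\gamma)a+o(1)\,q[f]^{1/2},\tag{13}$$

where $c_0>0$ is independent of $\gamma$.

If (12) failed along a sequence $R\to\infty$ with $\|f\|=1$, the interpolants $\hat f$ would be bounded in $H^1$. A subsequence would converge weakly in $H^1$ and strongly in $L^2$ to an element of $H^1_0(\Omega)$. This contradicts the gap between the first two Dirichlet eigenvalues of a ball.

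For (13), the vector $R^2Ku-(1-\gamma)u$ has norm $o(1)$ outside the boundary layer of $B$, and norm $O(R^{1/2})$ within it. In that layer $f$ has norm at most $Cq[f]^{1/2}/\kappa R$. Summation by parts along $\mathbf e$ gives

$$R^2|\langle u,\Delta f\rangle|\le C\kappa R\,(\|\nabla u\|\|f\|+\|\nabla f\|)\le C\kappa\,q[f]^{1/2}.$$

These estimates prove (13).

Put $X=R^{d/4}\|f\|_4$. Hölder's inequality gives $|a|\le CX$ and $|\langle u,\mathcal N(f)\rangle|\le CX^3$. From (6), (10) and (13),

$$\tfrac12\dot{\mathcal E}\le\mathcal E-(1-o(1))q[f]-\tfrac\sigma2X^4+e^{-\sqrt R/2},$$

$$\tfrac12\tfrac d{dt}|a|^2\ge\gamma|a|^2-o(1)\,q[f]-C|a|X^3.$$

The first inequality and (12) imply $\frac12\dot{\mathcal E}\le-\gamma\|f\|^2+C\gamma^2$. Initially $\mathcal E\asymp R^{2-4p}\to0$, so $\mathcal E\le C\gamma$ for all time.

The seed also gives $|a|^2\ge c\,\mathcal E$ initially. Fix $\xi\le\min(c/2,1/4)$, independent of $\gamma$, and put $F=|a|^2-\xi\mathcal E$. Then $F(0)\asymp R^{2-4p}$. Combining the two differential inequalities with (12) and Young's inequality yields

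$$\tfrac12\dot F\ge\tfrac\gamma2|a|^2+\tfrac{\xi c_0}2\|w\|^2-C_\xi|a|^4-e^{-\sqrt R/2}.$$

Whenever $F=F(0)$, we have $F(0)\le|a|^2\le2F(0)+\|w\|^2$. Hence $|a|^4\le o(1)|a|^2+C\gamma\|w\|^2$, and $\dot F>0$ if $\gamma$ is small. Therefore $|a(t)|^2\ge F(t)\ge F(0)$ for all $t\ge0$. ∎

Choose a nonzero $\zeta_*$ in the support of the seed distribution. The seed condition has probability at least $e^{-CR^d}$. Translation invariance, (11) and Lemma 4 give

$$\mathbb E|z_0(t)|^2\ge\exp[-(1+C\gamma+o(1))c_dR^d\ln R]\qquad\text{for all }t\ge0.$$

Letting $\gamma\to0$ completes the proof of Theorem 1.

**Blocks of a finite array.** We turn to Theorem 2. Put $L=N^{1/8}$ and $\nu=N^{-\epsilon}$. We choose $\epsilon$ small, then an auxiliary small constant $\beta_1$, and then $\beta\ll\min(\epsilon,\beta_1^2)$.

Fix a large $m$ for Lemma 2 with $\delta=1/20$. A cube of side $mR$ meeting $\Lambda$ is *dense* if it contains at least $\frac34c_dR^d$ flat sites. By Lemma 2, $q[f]\ge\frac54\|f\|^2$ whenever $\operatorname{supp}f\subset\Lambda$ meets no dense cube.

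With probability tending to one, two further properties hold.

1. We have $q[f]\ge(1-\beta)\|f\|^2$ for all $f$ on $\Lambda$. This follows from Lemma 2, with a smaller $\delta$, and (8).
2. No two dense cubes within distance $10L$ contain disjoint sets of $\frac34c_dR^d$ flat sites each. Indeed, the expected number of such pairs is at most $NL^dN^{-3/2+o(1)}\to0$.

Choose a maximal disjoint family of dense cubes $Q_j$. They are more than $10L$ apart, and every dense cube meets one of them. The *block* $I_j$ is the $3L$-neighborhood of $Q_j$ in $\Lambda$.

On a block, the second eigenvalue of $q$ exceeds $5/4$. Otherwise the positive and negative parts of a second eigenvector would both have Rayleigh quotient at most $5/4$, and Lemma 2 would contradict property 2. Let $\psi$ be the normalized real ground state of $q$ on the block.

Let $Q_j'$ be the $3mR$-neighborhood of $Q_j$. Applying (9) with a cutoff around $Q_j$, and then Hölder's inequality, we get

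$$q[f]\ge\tfrac54\|f\|^2-C\|f1_{Q_j'}\|^2\ge\tfrac54\|f\|^2-CX^2.\tag{14}$$

Average (14), with weight $20\beta$, and property 1. This gives $q[f]\ge(1+4\beta)\|f\|^2-C\beta X^2$. For Eq. (4) on the isolated block, (6) now yields

$$\tfrac12\dot{\mathcal E}\le-2\beta\mathcal E+C\beta X^2-\tfrac\sigma2X^4\le-2\beta\mathcal E+C\beta^2.$$

Thus a ball $\mathcal E\le C\beta$ is absorbing and invariant, and we work inside it. The restriction $d\le2$ enters through the Gagliardo–Nirenberg inequality, which gives

$$\|\mathcal N(f)\|\le CR^d\|f\|_6^3\le C\|f\|\,q[f].\tag{15}$$

**Passive and single-mode blocks.** Call a block *passive* if $\|(A-\mu)f\|\ge\beta_1\|f\|$ for all $f$ and all $\operatorname{Re}\mu\le1+\beta_1$. In that case $e^{t(\theta-A)}$ decays.

The difference $e^{t(\theta-A)}f-e^{-t(1+A)}f$ starts at zero and solves the linear equation with forcing of norm at most $3e^{-t}\|f\|$. Plancherel's theorem therefore gives

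$$\tilde P=\int_0^\infty e^{t(\theta-A)^*}e^{t(\theta-A)}\,dt\le C\beta_1^{-2}.$$

By (6) and (15), the function $\mathcal L=\mathcal E(f)+3\langle f,\tilde Pf\rangle$ satisfies

$$\dot{\mathcal L}\le-(2-o(1)-C\beta\beta_1^{-2})\,q[f]\le-q[f].$$

So all solutions on a passive block decay exponentially.

Every other block is called *single-mode*. It has a unit vector $f$ with $\|(A-\mu_0)f\|<\beta_1$ and $\operatorname{Re}\mu_0\le1+\beta_1$. By (6), $q[f]\le1+C\beta_1$. The gap of $q$ then places $f$ within $C\sqrt{\beta_1}$ of a phase multiple of $\psi$.

Rescale $f$ to a vector $u_0$ near $\psi$ with $u_0^{\mathsf T}u_0=1$. On the subspace $u_0^{\mathsf T}w=0$ we have $q[w]\ge\frac65\|w\|^2$. With $r_0=(A-\mu_0)u_0$, put

$$A'=A-r_0u_0^{\mathsf T}-u_0r_0^{\mathsf T}+(u_0^{\mathsf T}r_0)u_0u_0^{\mathsf T}.$$

This matrix is complex symmetric, lies within $C\beta_1$ of $A$, and satisfies $A'u_0=\mu_0u_0$. It preserves the subspace above. There, by (6), its resolvent is bounded for $\operatorname{Re}\mu\le1.1$. A contour integral over a circle of radius $C'\beta_1$ about $\mu_0$, with $C'$ large, shows that $A$ has an eigenvalue $\mu$ inside that circle.

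Repeating the argument for the exact eigenvector $u$, we obtain

$$u^{\mathsf T}u=1,\qquad\|u-\psi\|\le C\sqrt{\beta_1},\qquad q[u]\le(1+C\beta_1)\|u\|^2.$$

On the invariant subspace $H=\{w:u^{\mathsf T}w=0\}$,

$$\operatorname{Re}\langle Pw,Aw\rangle\ge1.1\,\mathcal E(w)+c\,q[w].\tag{16}$$

Define the threshold of the block by $\theta_j=\operatorname{Re}\mu$, and label these blocks in increasing order of $\theta_j$. We have $1-2\beta\le\theta_j\le1+C\beta_1$. Put $\gamma=\theta-\theta_j\le3\beta$, and call the block *active* if $\gamma>0$.

**Saturation of one mode.** Write $f=au+w$ with $w\in H$. If $\mathcal E(w)\ge|a|^2$, then (15) gives $\|\mathcal N(f)\|\le C\|w\|q[w]$. In that region,

$$\tfrac12\tfrac d{dt}\mathcal E(w)\le(\theta-1.1)\mathcal E(w)-(c-C\beta)q[w],\qquad\tfrac12\tfrac d{dt}|a|^2\ge\gamma|a|^2-C\beta\,q[w].$$

Hence the cone $\mathcal E(w)\le|a|^2$ is forward invariant. Solutions decay exponentially as long as they remain outside it.

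Inside the cone, set $a=\sqrt\rho\,e^{i\varphi}$ and $y=w/a$. Define

$$n(y)=u^{\mathsf T}\mathcal N(u+y),\qquad h=\operatorname{Re}n,\qquad G(y)=\mathcal N(u+y)-n(y)(u+y).$$

The block equation is then exactly

$$\dot\rho=2\rho(\gamma-\rho h(y)),\qquad\dot y=-(A-\mu)y-\rho G(y),\qquad\dot\varphi=-\operatorname{Im}\mu-\rho\operatorname{Im}n(y).\tag{17}$$

If $q[y_*]\le1$ and $\|k\|\le C$, Hölder's inequality and (15) give

$$\|G(y_*+k)-G(y_*)\|+|h(y_*+k)-h(y_*)|\le C\big(q[k]^{1/2}+q[k]\big).\tag{18}$$

Also, $h(0)=\sigma R^d\|\psi\|_4^4+O(\sqrt{\beta_1})\ge c$, where the lower bound follows from (14) applied to $\psi$.

By (16) and (18), the map $y\mapsto-\rho(A-\mu)^{-1}G(y)$ is a contraction on $\{y\in H:q[y]\le1\}$ for small $\rho$. Its fixed point $y(\rho)$ is continuous and satisfies $q[y(\rho)]^{1/2}\le C\rho$. For $\gamma>0$, the intermediate value theorem gives $\rho_*\asymp\gamma$ with $\rho_*h(y(\rho_*))=\gamma$. Set $y_*=y(\rho_*)$. The profile

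$$\Phi_j=\sqrt{\rho_*}\,(u+y_*)$$

is a single-frequency solution. In the original units it has the properties stated in (b). Let $\Gamma_j$ be its circle of phases. For $\gamma<0$, put $\rho_*=0$ and $y_*=0$.

Let $k=y-y_*$, and use Volterra's function $\Psi=\rho-\rho_*-\rho_*\ln(\rho/\rho_*)$, with $\Psi=\rho$ if $\rho_*=0$. Since $\rho,\rho_*\le C\beta$, Eqs. (16)–(18) give

$$\begin{aligned}\dot\Psi&=2\min(\gamma,0)\rho-2h(y_*)(\rho-\rho_*)^2-2\rho(\rho-\rho_*)\big(h(y)-h(y_*)\big)\\&\le2\min(\gamma,0)\rho-c(\rho-\rho_*)^2+C\beta\,q[k],\\ \tfrac d{dt}\mathcal E(k)&\le-c\,q[k]+C(\rho-\rho_*)^2.\end{aligned}$$

For a small fixed $c'$, the function $\mathcal V=\Psi+c'\mathcal E(k)$ therefore satisfies

$$\dot{\mathcal V}\le2\min(\gamma,0)\rho-c(\rho-\rho_*)^2-c\,q[k].\tag{19}$$

If $\gamma<0$, all solutions thus decay at a rate at least $c|\gamma|$.

Now let $\gamma\ge\nu$, and put $r=e^{-1/\nu}$ and $T=\nu^{-5}$. A state in the cone with $\|f\|\ge r$ has $\mathcal V\le C/\nu$, and (19) preserves this bound. Treating $\rho\ge\rho_*/2$ and $\rho<\rho_*/2$ separately gives $\Psi\le C\nu^{-3}(\rho-\rho_*)^2$. Hence $\dot{\mathcal V}\le-c\nu^3\mathcal V$.

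Combining all cases, for $\theta$ as in Theorem 2 we have the following alternative.

> **(A)** If a block solution starts in the absorbing ball and $\|f(T)\|\ge r$, then the block is active and $\operatorname{dist}(f(t),\Gamma_j)\le r$ for all $t\ge2T$.

Indeed, a solution on an inactive block, or one still outside the cone at time $T$, would have decayed below $r$.

**Coupling the blocks.** Choose cutoffs $\chi_j$ equal to one within distance $L$ of $Q_j$ and zero beyond $2L$. Complete them by $\chi_0$ so that $\sum_{j\ge0}\chi_j^2=1$, with all gradients at most $C/L$. For a solution on $\Lambda$, the function $f_j=\chi_jZ$ solves the isolated block equation with the additional forcing

$$g_j=[A,\chi_j]Z+(\chi_j^3-\chi_j)\mathcal N(Z).\tag{20}$$

The function $f_0$ obeys the same equation on a region where $q\ge5/4$.

By Lemma 3, eventually $|Z_l|\le e^{-\sqrt L}$ at all sites farther than $L/2$ from the cubes $Q_j$. The same bound holds for each $\Phi_j$. Thus $\|g_j\|\le e^{-\sqrt L/2}$, and every $f_j$ enters its absorbing ball. There the vector field has Lipschitz constant at most $CR^2$. Since $R^2T\ll\sqrt L$ for small $\epsilon$, Gronwall's inequality shows that $f_j$ stays within $r$ of an exact block solution over any interval of length $3T$.

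Suppose $\|f_j(t_0)\|\ge2r$ at a sufficiently late time. Applying (A) from time $t_0-T$ puts $f_j$ within $2r$ of $\Gamma_j$ on $[t_0+T,t_0+2T]$. Since $\|\Phi_j\|\gg r$, this step can be repeated indefinitely.

Every solution therefore selects a set $S$ of active blocks. At all late times, $f_j$ is within $2r$ of $\Gamma_j$ for $j\in S$, and $\|f_j\|\le2r$ for all other $j$.

**Uniqueness of the attractor.** It remains to show that $S$ almost always contains every active block. We use invariant cones, as in the theory of normally hyperbolic manifolds [16]. Split the coordinates of $(f_j)_{j\ge0}$ into three groups:

- $\varphi$ consists of the phases of the blocks in $S$.
- $\mathbf a$ consists of the amplitudes $a$ of the active blocks outside $S$.
- $Y$ consists of all remaining coordinates.

For $j\in S$, the component of $Y$ is $(\rho-\rho_*,k)$, with the squared norm given by the quadratic part of $\mathcal V$. For the other components we use $\mathcal E(w)$ on active blocks, $|a|^2+\mathcal E(w)$ on inactive single-mode blocks, $\mathcal L$ on passive blocks, and $\mathcal E(f_0)$. The squared norms are added over blocks.

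In the uncoupled linearized system, $Y$ contracts at a rate at least $c\nu$. For $j\in S$ this follows by expanding (19) to second order. The amplitudes $\mathbf a$ expand at a rate at least $\nu$, and the equations for $Y$ and $\mathbf a$ do not involve $\varphi$.

Every solution eventually stays in one of the compact sets

$$\mathcal U_S=\{Z:\ |Y|+|\mathbf a|\le\sqrt r\}.$$

On $\mathcal U_S$, the coordinate maps, their inverses and the block vector fields have first and second derivatives bounded by $\nu^{-C}$. The exponent is independent of $\epsilon$, because every fixed power of $R$ is eventually below $\nu^{-1}$. Where the cutoffs vary, $|Z_l|\le\nu^{-C}\sqrt r$. Since the cutoffs have bounded overlap, the map $Z\mapsto(g_j)_j$ has size at most $N^C\sqrt r$ and Lipschitz constant at most $CR^2/L$.

Denote the differences between two solutions in $\mathcal U_S$ by tildes, lifting the phases continuously. Put $\Sigma=|\tilde\varphi|+|\tilde{\mathbf a}|+|\tilde Y|$. The preceding bounds give

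$$\tfrac d{dt}|\tilde{\mathbf a}|\ge\nu|\tilde{\mathbf a}|-\tau\Sigma,\qquad\tfrac d{dt}|\tilde Y|\le-c\nu|\tilde Y|+\tau\Sigma,\qquad\big|\tfrac d{dt}\tilde\varphi\big|\le\nu^{-C}|\tilde Y|+\tau\Sigma,\tag{21}$$

where $\tau=\nu^{-C}/L$. Choose $s=\nu^{C'}$ with $C'$ so large that $s\nu^{-C}\ll\nu$. For small $\epsilon$ we then have $\tau\ll\nu s^2$.

Consider the cone $|\tilde{\mathbf a}|\ge s(|\tilde Y|+s|\tilde\varphi|)$. In it $\Sigma\le3s^{-2}|\tilde{\mathbf a}|$, while (21) gives $\frac d{dt}(|\tilde Y|+s|\tilde\varphi|)\le2\tau\Sigma$. The cone is therefore forward invariant, and $|\tilde{\mathbf a}|$ grows exponentially in it. The difference of two distinct solutions that stay in $\mathcal U_S$ forever cannot belong to this cone.

Suppose an active block $j$ is missing from $S$. By (14), its mode has $|u_l|\ge cR^{-d/2}$ at some site $l\in Q_j'$. Two states differing only at this site have their difference in the cone. So the closed set of states that remain in $\mathcal U_S$ meets each complex line parallel to the $l$-th axis in at most one point. It has measure zero by Fubini's theorem, and so do its preimages under the flow at integer times.

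Consequently, almost every solution eventually stays in the set $\mathcal U=\mathcal U_S$ for which $S$ contains all $M$ active blocks.

**The invariant torus.** In $\mathcal U$ there is no coordinate $\mathbf a$. From (20) and the decay of the $\Phi_j$,

$$\tfrac d{dt}|Y|\le-c\nu|Y|+e^{-\sqrt L/2}.$$

Thus the flow $\mathcal F_t$ maps $\mathcal U$ into its interior for $t>0$. The set $\mathcal T=\bigcap_{t\ge0}\mathcal F_t(\mathcal U)$ is compact and invariant.

The set $\mathcal U$ contains the torus $\sum_je^{i\varphi_j}\Phi_j1_{\{\chi_j=1\}}$. Evolve this torus for time $t$ and read off the phases. The resulting map of $\mathbb T^M$ is homotopic to the identity, hence onto. By compactness, the phase map $\mathcal T\to\mathbb T^M$ is onto as well.

By (21), the cone $|\tilde Y|\le s|\tilde\varphi|$ is forward invariant, and outside it $|\tilde Y|$ decays at a rate at least $c\nu$. If two points of $\mathcal T$ were outside this cone, they would be outside it at all negative times. Their difference $|\tilde Y|$ would then be unbounded in the past, which is impossible. Hence $\mathcal T$ is a Lipschitz graph over $\mathbb T^M$.

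Finally, take any orbit in $\mathcal U$ and the orbit on $\mathcal T$ having the same phases at time $t$. Unless they coincide, their difference lies outside the cone throughout $[0,t]$. So $|\tilde Y(t)|\le2\sqrt r\,e^{-c\nu t}$. This proves (a). Part (b) follows from $Z=\sum_{j\ge0}\chi_jf_j$ and $|Y|\le\sqrt r$.

**The number of peaks.** A block with $\theta_j\le\theta$ has $q[u]\le(\theta+o(1))\|u\|^2$. Lemma 2, (8) and Markov's inequality bound the number of such blocks by $N^{1-\theta^{-d/2}+\delta}$, for every $\delta>0$, with probability tending to one. In particular, $\theta_1\ge1-o(1)$.

Conversely, fix $\theta\in(1,1+\beta]$ and use the island construction with $R$ replaced by $R/\sqrt\theta$. The array contains $N^{1-o(1)}$ disjoint copies of $D$. By (11) and independence, at least $N^{1-\theta^{-d/2}-\delta}$ of them are islands, with probability tending to one.

Each island lies in a block, because its flat sites fill a dense cube. By property 2, different islands lie in different blocks. Lemma 4, applied to the isolated block, provides a solution that does not decay. That block must therefore be single-mode, with $\theta_j\le\theta$.

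The two bounds give (3) and $\theta_1\to1$. Uniformity follows from monotonicity in $\theta$ and a finite grid of values. There are at most $N^{3\beta}$ thresholds below $1+2\beta$, so the excluded set has length at most $2N^{3\beta-\epsilon}\le N^{-\epsilon/2}$. This completes the proof of Theorem 2.

## Discussion

Near the onset of excitation, the Anderson attractor of a large array is a torus with one phase for each peak. Apart from a null set of initial states, every mode above its threshold is excited, and no competing attractor exists. In this regime, Theorem 2 settles the multistability question of Ref. [4]. It also establishes in two dimensions the independence of initial conditions seen numerically in Ref. [6].

The results change the picture of the onset. At fixed disorder, the threshold of a large chain is

$$\bar\alpha^*\simeq\pi^2\left(\frac{\ln\ln N}{\ln N}\right)^2,$$

and the infinite lattice has no positive threshold. The estimate $W^{4/3}/64$ and the square-root law of Ref. [4] therefore cannot be the large-size asymptotics, although they may describe typical band-edge modes in short chains. The asymptotic laws are (2) and (3). Their leading exponents do not depend on $W$ or $\sigma$, and involve $\eta$ only through $\bar\alpha$.

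These laws have logarithmically slow corrections, so we do not expect quantitative accuracy at the array sizes simulated so far. The window $\beta$ is small and has not been optimized. We have not shown that the motion on $\mathcal T$ is exactly quasiperiodic, since exponentially weak phase locking is possible. The torus structure for $d\ge3$ remains open, as does the dynamics of the larger multimode islands present in an infinite lattice. The latter is the natural next step towards the delocalization and mode chaos observed at stronger pumping.
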